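\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{1em}{}
\titleformat{\subsection}{\centering\normalfont\itshape}{\thesubsection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\REV}{REV}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\large\bfseries Generically Infinite Menus: A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
How many options does a monopolist with two goods need in order to maximize revenue?
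Lahr, Niemeyer, and Pycia showed that, for every $k$, more than $k$ options are needed
on an open and dense set of type distributions, so that optimal menus are generically
infinite. We give a short, self-contained proof of their theorem in all three of their
topologies. The perturbation estimates of the original proof are replaced by two
observations: an odd function integrates to zero, and no line passes through three
points of a parabola.
\end{abstract}

\section{Introduction}\label{sec:intro}

A monopolist who sells one good to buyers with linear utility can do no better than
post a price \citep{myerson1981,riley1983}. With two goods, the best policy depends on
the population. If values are uniform on the unit square, three offers suffice
\citep{manelli2006}. For other, equally plain densities, every optimal menu is infinite
\citep{daskalakis2017}. Which case is typical?

\citet*{lnp2026}, henceforth LNP, proved that the second one is. For every $k$, the type
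distributions that require more than $k$ items form an open and dense set, whether
distributions are compared weakly, in total variation, or by the uniform distance
between densities. Openness follows from known continuity properties of revenue. The
difficulty is denseness: one must change a given density slightly and then beat all
menus of $k$ items at once. In this paper we give a simpler proof of the full theorem.

We keep the economic idea of LNP. Take a product whose buyers border on the excluded
types, and add a family of variants of about half its size at about half its price.
The variants sell in a band of width of order $\varepsilon$, and they barely affect
revenue. The band has a curved boundary. Moving buyers across this boundary rewards the
enlarged menu more than any small menu, whose market segments have straight boundaries.

How can this be verified without estimates? LNP move mass within two thin strips that
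follow the boundary of the band, and they bound the length over which a line can stay
inside such a strip. This leads them to balance three vanishing quantities: the width
$\varepsilon$ of the band, the width $\varepsilon^{5/4}$ of the strips, and the height
$\varepsilon^{1/2}$ of the perturbation. We instead stretch the band by the factor
$1/\varepsilon$. Its lower boundary becomes a fixed parabola, and lines remain lines. We
then move mass only inside $N$ small disks centered on the parabola. The enlarged menu
gains in every disk. A menu of $k$ items gains only in disks cut by one of its
indifference lines, and each line cuts at most two. It is enough to take $N$ large.

The count also simplifies the rest of the argument. It yields an advantage of order
$\varepsilon$, so we need to know only that the variants cost $o(\varepsilon)$ under the
original density. For any continuous density, this follows from the symmetry of the
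stretched band. We therefore do without the smooth approximation, the envelope formula
of \citet{rochet1987}, and the divergence theorem, which LNP use to bound the loss.
Starting from a best menu with as few items as possible, we also avoid their appeal to
the exclusion theorem of \citet{manelli2007}.

\paragraph{Related Literature.}
\citet{thanassoulis2004}, \citet{manelli2006}, and \citet{pycia2006} showed that optimal
mechanisms may need fractional allocations, and the last of these showed that they
generically do. Menu size as a measure of complexity is due to \citet{hart2019}.
\citet{lahr2024} study the extreme points of the set of mechanisms and show how rich the
class of uniquely optimal mechanisms is.

The closest work is LNP, which contains the only earlier proof of the theorem that we
know. The theorem, its division into openness and denseness, the half-size variants, and
the transfer of mass across a curved boundary are all theirs. The contrast between curved
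and piecewise linear boundaries also drives the lower bound on menu size of
\citet{gonczarowski2018}, who, like LNP, measures how long a line can stay near a curve.
Our contribution is the rescaling and the count that replaces this measurement.

The two lemmas behind openness are known, and we prove them only for completeness.
Continuity of revenue is due to \citet{hartreny2019} and \citet{hart2025}. It rests on
a uniform price discount, a device that \citet{balcan2008} attribute to Nisan. The
existence of a best menu of bounded size follows the compactness argument of LNP and
\citet{hart2026}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:result} states the
theorem and outlines the argument. The complete proof is in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

The model is that of LNP. A buyer of type $\theta\in\Theta=[0,1]^2$ who receives the
allocation $q\in Q=[0,1]^2$ at price $p$ has utility $q\cdot\theta-p$. We call $(q;p)$ an
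\textbf{item} and $(\mathbf 0;0)$ the \textbf{outside option}. A \textbf{mechanism} is a
pair of Borel maps $x:\Theta\to Q$ and $t:\Theta\to\mathbb R_+$ with
\[
x(\theta)\cdot\theta-t(\theta)\ \ge\ \max\{0,\ x(\theta')\cdot\theta-t(\theta')\}
\qquad\text{for all }\theta,\theta'\in\Theta .
\]
In particular, $t\le2$. Its \textbf{menu size} is the number of distinct items among the
pairs $(x(\theta);t(\theta))$ and the outside option. It is \textbf{optimal} for a Borel
probability measure $\mu$ on $\Theta$ if no mechanism has larger revenue $\int t\,d\mu$.

It is convenient to work with menus directly. A \textbf{menu} is a compact set
$M\subset Q\times[0,2]$ that contains the outside option. Let $u_M(\theta)$ be the largest
utility that type $\theta$ can obtain from $M$, and call the items that attain it the
\textbf{favorites} of $\theta$. Let $t_M(\theta)$ be the highest price of a favorite, and
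put
\[
\REV(M;\mu)=\int_\Theta t_M\,d\mu,
\]
\[
\REV^*(\mu)=\sup_M\REV(M;\mu),\qquad
\REV^{\le k}(\mu)=\sup_{|M|\le k}\REV(M;\mu).
\]
A density may stand in place of $\mu$, and in $\REV(M;\cdot)$ it may be signed.

Nothing is lost by this convention. The items of a mechanism $(x,t)$, together with their
limit points and the outside option, form a menu $M$ with $t_M\ge t$. Conversely, giving
each type a highest-priced favorite from a menu $M$ defines a mechanism with payment rule
$t_M$ and menu size at most $|M|$.\footnote{The choice can be made Borel by the
measurable maximum theorem \citep[Theorem~18.19]{aliprantis2006}. It says that the
maximizers of a continuous objective over a measurable correspondence with nonempty
compact values in a Euclidean space form a correspondence of the same kind, which has a
measurable selection. Apply it first to utility and then to price.}
Thus $\REV^*$ and $\REV^{\le k}$ are also the suprema of revenue over all mechanisms and
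over mechanisms of menu size at most $k$.

\section{The Genericity of Infinite Menus}\label{sec:result}

In the terminology of LNP, a set is \textbf{strongly generic} if it has an open and dense
subset, and \textbf{generic} if it has a dense subset that is a countable intersection of
open sets. We consider their three spaces of type distributions:
\begin{enumerate}[nosep]
\item $\mathcal P$, all Borel probability measures on $\Theta$, under weak convergence;
\item $\bar{\mathcal F}$, all probability densities on $\Theta$, under the $L^1$ distance;
\item $\mathcal F$, the continuous probability densities on $\Theta$, under the uniform
distance.
\end{enumerate}

\begin{theorem}[Lahr, Niemeyer, and Pycia]\label{thm:main}
In each of $\mathcal P$, $\bar{\mathcal F}$, and $\mathcal F$, and for each integer
$k\ge1$, the distributions whose optimal mechanisms all have menu size above $k$ form an
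open and dense, hence strongly generic, set. The distributions whose optimal mechanisms
all have infinite menu size form a generic set.
\end{theorem}

\begin{proof}
Appendix~\ref{sec:open} proves openness and Appendix~\ref{sec:dense} proves denseness.
The set in the second assertion is the intersection over $k$ of the sets in the first.
All three spaces are completely metrizable, so this intersection is dense by Baire's
theorem.
\end{proof}

\subsection*{Proof Sketch}

We outline denseness. Let $f$ be a positive continuous density and $M$ a best menu of at
most $k$ items for $f$. Choose an item $(q;p)$ whose buyers share an edge with the
excluded types, say with $q_2>0$. Describe a type by the coordinates
\[
s=\theta_1,\qquad z=(q\cdot\theta-p)/\varepsilon .
\]
The outside option gives utility $0$ and $(q;p)$ gives $\varepsilon z$. We add items
priced at about $p/2$, the best of which gives $\varepsilon(z+s^2)/2$. Along the edge,
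they sell in the region $|z|<s^2$ shown in Figure~\ref{fig:band}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=9cm,y=3cm,font=\small]
\fill[black!10] plot[domain=0.2:1,samples=40] (\x,{\x*\x})
  -- plot[domain=1:0.2,samples=40] (\x,{-\x*\x}) -- cycle;
\draw[thick] plot[domain=0.2:1,samples=40] (\x,{\x*\x});
\draw[thick] plot[domain=0.2:1,samples=40] (\x,{-\x*\x});
\draw[black!60] (0.2,0) -- (1,0);
\node[right] at (1,1) {$z=s^2$};
\node[right] at (1,0) {$z=0$};
\node[right] at (1,-1) {$z=-s^2$};
\foreach \a in {0.35,0.65,0.95} {\draw (\a,{-\a*\a}) circle[radius=3pt];}
\draw[dashed] (0.28,-0.0315) -- (1,-0.9675);
\node at (0.42,0.7) {item $(q;p)$};
\node at (0.78,0.16) {new items};
\node at (0.42,-0.72) {outside option};
\end{tikzpicture}
\caption{Choices from the enlarged menu in the stretched coordinates. In each disk, mass
is moved upward across the parabola. A line (dashed) meets at most two disks.}
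\label{fig:band}
\end{figure}

The seller gains about $p/2$ from each type in the lower half of this region and loses
about $p/2$ on each type in the upper half. The halves are mirror images, and their area
in $\Theta$ is of order $\varepsilon$. Since $f$ is continuous, revenue changes by
$o(\varepsilon)$.

Now move the same small mass across the lower parabola in each of $N$ disks. Per unit
moved, the enlarged menu gains at least $Np/2$. A menu of $k$ items has at most
$\binom k2$ indifference lines, which cut fewer than $k^2$ disks, so it gains at most
$2k^2$. A change in the density of fixed small height moves mass of order $\varepsilon$.
For $N>4k^2/p$, the resulting advantage outweighs the $o(\varepsilon)$ loss.

\begin{remark}[More Goods]
LNP note that their result extends to $d>2$ goods, and so does the count. Take $q_d>0$,
let $s=(\theta_1,\dots,\theta_{d-1})$, and replace $s^2$ by $s_1^2$, lines by hyperplanes,
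and disks by balls. Finitely many hyperplanes cannot cover an open piece of the surface
$z=-s_1^2$, so the centers can be chosen one at a time with no $d+1$ on a hyperplane. A
hyperplane then meets at most $d$ small balls. Payments are at most $d$, so any
$N>d^2k^2/p$ works.
\end{remark}

\section{Conclusion}

Large menus are generic because the seller can bend the boundary of the excluded region
at no first-order cost, and a bent boundary can pass through more prescribed locations
than a fixed number of lines can. No quantitative control of the bending is needed. Like
the perturbation of LNP, ours is steep and need not preserve independence of the two
values. Their questions about the $C^1$ topology and about product distributions are
therefore not settled here.

\appendix

\section{Proofs}\label{sec:proofs}

Throughout, densities are identified with the measures they define, and
\[
U_k=\{\mu\in\mathcal P:\REV^*(\mu)>\REV^{\le k}(\mu)\}.
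\]
The inclusions $\mathcal F\to\bar{\mathcal F}\to\mathcal P$ are continuous and have dense
images.

\subsection{Openness}\label{sec:open}

\begin{lemma}\label{lem:cont}
The functions $\REV^*$ and $\REV^{\le k}$ are continuous on $\mathcal P$.
\end{lemma}

\begin{proof}
Since $\Theta$ is compact, the weak topology is metrized by the Wasserstein distance
$W(\mu,\nu)=\sup\int h\,d(\mu-\nu)$, where $h$ ranges over functions that are
$1$-Lipschitz for $\|\cdot\|_1$.

Given a menu $M$ and $\eta\in(0,1)$, let $\tilde M$ be $M$ with all prices multiplied by
$1-\eta$. The function $h=(u_{\tilde M}-u_M)/\eta$ is $(2/\eta)$-Lipschitz, and
\[
t_M\le h\le t_{\tilde M}+2\eta .
\]
The first inequality holds because a buyer can keep the same allocation and save
$\eta t_M$. For the second, if $\theta$ pays $(1-\eta)p$ under $\tilde M$, then
$u_M(\theta)\ge u_{\tilde M}(\theta)-\eta p$, so
$h(\theta)\le p\le t_{\tilde M}(\theta)+2\eta$. Comparing $\int h\,d\mu$ with
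$\int h\,d\nu$ gives
\[
\REV(M;\mu)\le\REV(\tilde M;\nu)+2\eta+2W(\mu,\nu)/\eta .
\]
As $|\tilde M|=|M|$, and as $\mu$ and $\nu$ can be interchanged, the values of either
function at $\mu$ and $\nu$ differ by at most $2\eta+2W(\mu,\nu)/\eta$. Since $\eta$ is
arbitrary, continuity follows.
\end{proof}

\begin{lemma}\label{lem:attain}
For every $\mu\in\mathcal P$, some menu of at most $k$ items earns $\REV^{\le k}(\mu)$.
\end{lemma}

\begin{proof}
Write the menus $M_n$ of a maximizing sequence as lists of $k$ items, with repetitions
allowed and the outside option first. Along a subsequence, the lists converge to the list
of a menu $M$. For each $\theta$, every limit point of favorites in $M_n$ is a favorite in
$M$, so $\limsup_n t_{M_n}(\theta)\le t_M(\theta)$. Fatou's lemma, applied to $2-t_{M_n}$,
gives $\REV(M;\mu)\ge\REV^{\le k}(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Openness]
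By Lemma~\ref{lem:attain}, $\mu$ has an optimal mechanism of menu size at most $k$ exactly
when $\mu\notin U_k$. So the sets in the first assertion are $U_k$,
$U_k\cap\bar{\mathcal F}$, and $U_k\cap\mathcal F$. The first is open by
Lemma~\ref{lem:cont}, and the others are its preimages under the inclusions.
\end{proof}

\subsection{Denseness}\label{sec:dense}

\begin{lemma}\label{lem:dense}
For $k\ge2$, every strictly positive $f\in\mathcal F$ is a uniform limit of densities in
$U_k\cap\mathcal F$.
\end{lemma}

\begin{proof}
Among the menus of at most $k$ items that earn $\REV^{\le k}(f)$, which exist by
Lemma~\ref{lem:attain}, let $M$ have the fewest items. Call its items other than the
outside option \emph{products}.

\paragraph{Step 1: finding an edge.}
Deleting a product that is free, or that is no type's highest-priced favorite, lowers no
payment. Hence every product $(q;p)$ has $p>0$ and $q\ne\mathbf 0$. Moreover, no multiple
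$\lambda(q;p)$ with $0<\lambda<1$ is also a product: whenever the multiple is a favorite,
$q\cdot\theta-p=0$, and the more expensive $(q;p)$ is a favorite too. So the break-even
lines $\{q\cdot\theta=p\}$ of the products are distinct and miss the origin.

The revenue of $M$ is positive, because that of selling only $(1,1)$ at price $1$ is.
Lines have measure zero, so the open set $\{\theta\in\interior\Theta:u_M(\theta)>0\}$ is
nonempty. Join the origin to a point of this set by a segment that avoids the finitely
many crossings of break-even lines. Let $\theta^0$ be the first point of the segment on a
break-even line, and from now on let $(q;p)$ be the product to which that line belongs.
Then $\theta^0$ lies in the open convex set
\[
V=\{\theta\in\interior\Theta:\text{ every product other than $(q;p)$ gives $\theta$
negative utility}\}.
\]
After relabeling the goods if necessary, $q_2>0$. Parametrize the break-even line of
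$(q;p)$ by $e(s)=(s,(p-q_1s)/q_2)$. Then $J=\{s:e(s)\in V\}$ is a nonempty open
subinterval of $(0,1)$.

\paragraph{Step 2: adding items.}
For $0<\varepsilon\le\frac12$, define
\[
M^\varepsilon=M\cup\bigl\{\tfrac12(q_1+2\varepsilon\sigma,\ q_2;\ p+\varepsilon\sigma^2):
\sigma\in[0,1]\bigr\},
\qquad
T_\varepsilon(s,z)=e(s)+(0,\varepsilon z/q_2).
\]
Then $M^\varepsilon$ is a menu, and $T_\varepsilon$ is an affine bijection of
$\mathbb R^2$ with Jacobian $\varepsilon/q_2$. A type
$\theta=T_\varepsilon(s,z)\in\Theta$ obtains utility
$\frac\varepsilon2\bigl(z+s^2-(s-\sigma)^2\bigr)$ from the new item $\sigma$, so its best
new item is $\sigma=s$. The outside option, this new item, and $(q;p)$ give it the
utilities
\[
0,\qquad \tfrac\varepsilon2(z+s^2),\qquad \varepsilon z .
\]
Comparing the three shows:
\begin{enumerate}[label=(\alph*),nosep]
\item if $|z|>s^2$, then no new item is a favorite, and
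$t_{M^\varepsilon}(\theta)=t_M(\theta)$;
\item if $\theta\in V$, then $t_M(\theta)=0$ for $z<0$ and $t_M(\theta)=p$ for $z>0$;
\item if $\theta\in V$ and $|z|<s^2$, then
$t_{M^\varepsilon}(\theta)=\frac12(p+\varepsilon s^2)$.
\end{enumerate}

\paragraph{Step 3: the new items cost $o(\varepsilon)$.}
Let $\Delta_\varepsilon(s,z)$ be the value of $(t_{M^\varepsilon}-t_M)f$ at
$T_\varepsilon(s,z)$, or zero if this point is outside $\Theta$. By (a),
\[
\REV(M^\varepsilon;f)-\REV(M;f)
=\frac{\varepsilon}{q_2}\int_0^1\int_{-s^2}^{s^2}\Delta_\varepsilon(s,z)\,dz\,ds .
\]
Fix $(s,z)$ with $0<|z|<s^2$ and let $\varepsilon\to0$, so that
$T_\varepsilon(s,z)\to e(s)$. If $s\in J$, then (b) and (c) give
\[
\Delta_\varepsilon(s,z)\to-\tfrac p2\,\sgn(z)\,f(e(s)).
\]
If $s$ is outside the closure of $J$, then either $e(s)\notin\Theta$ or some product gives
$e(s)$ positive utility; otherwise the open segment from $\theta^0$ to $e(s)$ would lie in
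$V$. The utility of the best new item tends to zero, so in both cases
$\Delta_\varepsilon(s,z)=0$ for small $\varepsilon$. Thus $\Delta_\varepsilon$ converges
almost everywhere to a function that is odd in $z$. Since
$|\Delta_\varepsilon|\le2\|f\|_\infty$, the double integral tends to zero, that is,
\begin{equation}\label{eq:loss}
\REV(M^\varepsilon;f)=\REV^{\le k}(f)+o(\varepsilon).
\end{equation}

\paragraph{Step 4: counting disks.}
Fix an integer $N>4k^2/p$ and $N$ distinct points of the arc $\{(s,-s^2):s\in J\}$. No
three are collinear, and non-collinearity is an open condition. We can therefore center
closed disks $B_1,\dots,B_N\subset J\times(-\infty,0)$ at these points such that
\emph{no line meets three of the disks}. Choose continuous probability densities $b_j^+$
and $b_j^-$ on $\mathbb R^2$, supported in $B_j\cap\{z>-s^2\}$ and $B_j\cap\{z<-s^2\}$,
respectively. Put
\[
G=\sum_{j=1}^N(b_j^+-b_j^-),\qquad g^\varepsilon=G\circ T_\varepsilon^{-1}.
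\]
The function $G$ does not depend on $\varepsilon$. By compactness,
$T_\varepsilon(B_j)\subset V$ for all $j$ once $\varepsilon$ is small. Then
$\int_\Theta g^\varepsilon=0$ and, for every menu $M'$,
\[
\REV(M';g^\varepsilon)
=\frac{\varepsilon}{q_2}\sum_{j=1}^N\int_{B_j}(t_{M'}\circ T_\varepsilon)\,(b_j^+-b_j^-).
\]

For $M'=M^\varepsilon$, each integral is at least $p/2$. Indeed, the payment is at least
$p/2$ on the support of $b_j^+$ by (c), and zero on the support of $b_j^-$ by (a) and (b).

Suppose instead that $|M'|\le k$. In the $(s,z)$-plane, two distinct items give equal
utility on a line or nowhere. There are at most $\binom k2$ such lines, and together they
meet fewer than $k^2$ disks. Each of these disks contributes at most $2$ to the sum, since
$0\le t_{M'}\le2$. On any other disk the ranking of the items is strict and constant, so
the payment is constant and the integral is zero. Hence
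\begin{equation}\label{eq:gain}
\REV(M^\varepsilon;g^\varepsilon)-\REV(M';g^\varepsilon)\ge c\,\varepsilon,
\qquad\text{where } c=\frac{Np/2-2k^2}{q_2}>0 .
\end{equation}

To finish, fix any $\delta>0$ with $\delta\|G\|_\infty<\min f$. For small $\varepsilon$,
the function $f^\varepsilon=f+\delta g^\varepsilon$ belongs to $\mathcal F$, and
$\|f^\varepsilon-f\|_\infty\le\delta\|G\|_\infty$. By \eqref{eq:loss} and \eqref{eq:gain},
every menu $M'$ of at most $k$ items satisfies
\[
\REV(M^\varepsilon;f^\varepsilon)-\REV(M';f^\varepsilon)
\ge\delta c\,\varepsilon+o(\varepsilon).
\]
The error term is the one in \eqref{eq:loss}, so it does not depend on $M'$. Therefore
$f^\varepsilon\in U_k$ for small $\varepsilon$. As $\delta$ can be arbitrarily small, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: Denseness]
Since $U_1\supseteq U_2$, we may assume $k\ge2$. Mixing with the uniform density shows
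that strictly positive densities are dense in $\mathcal F$. By Lemma~\ref{lem:dense},
$U_k\cap\mathcal F$ is dense in $\mathcal F$. It is then dense in $\bar{\mathcal F}$ and in
$\mathcal P$ as well, because the inclusions are continuous with dense images.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aliprantis and Border(2006)]{aliprantis2006}
Aliprantis, C.~D. and K.~C. Border (2006).
\emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}. 3rd ed. Springer.

\bibitem[Balcan et~al.(2008)Balcan, Blum, Hartline, and Mansour]{balcan2008}
Balcan, M.-F., A.~Blum, J.~D. Hartline, and Y.~Mansour (2008).
Reducing mechanism design to algorithm design via machine learning.
\emph{Journal of Computer and System Sciences} 74, 1245--1270.

\bibitem[Daskalakis et~al.(2017)Daskalakis, Deckelbaum, and Tzamos]{daskalakis2017}
Daskalakis, C., A.~Deckelbaum, and C.~Tzamos (2017).
Strong duality for a multiple-good monopolist.
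\emph{Econometrica} 85, 735--767.

\bibitem[Gonczarowski(2018)]{gonczarowski2018}
Gonczarowski, Y.~A. (2018).
Bounding the menu-size of approximately optimal auctions via optimal-transport duality.
\emph{Proceedings of the 50th ACM Symposium on Theory of Computing}. arXiv:1708.08907.

\bibitem[Hart and Nisan(2019)]{hart2019}
Hart, S. and N.~Nisan (2019).
Selling multiple correlated goods: Revenue maximization and menu-size complexity.
\emph{Journal of Economic Theory} 183, 991--1029.

\bibitem[Hart and Nisan(2025)]{hart2025}
Hart, S. and N.~Nisan (2025).
The root of revenue continuity. arXiv:2507.15735.

\bibitem[Hart and Nisan(2026)]{hart2026}
Hart, S. and N.~Nisan (2026).
Existence of optimal mechanisms for selling multiple goods: An elementary proof.
arXiv:2601.01607.

\bibitem[Hart and Reny(2019)]{hartreny2019}
Hart, S. and P.~J. Reny (2019).
The better half of selling separately.
\emph{ACM Transactions on Economics and Computation} 7. arXiv:1712.08973.

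\bibitem[Lahr and Niemeyer(2024)]{lahr2024}
Lahr, P. and A.~Niemeyer (2024).
Extreme points in multi-dimensional screening. Working paper.

\bibitem[Lahr et~al.(2026)Lahr, Niemeyer, and Pycia]{lnp2026}
Lahr, P., A.~Niemeyer, and M.~Pycia (2026).
Complex menus in discriminatory pricing. arXiv:2611.07128.

\bibitem[Manelli and Vincent(2006)]{manelli2006}
Manelli, A.~M. and D.~R. Vincent (2006).
Bundling as an optimal selling mechanism for a multiple-good monopolist.
\emph{Journal of Economic Theory} 127, 1--35.

\bibitem[Manelli and Vincent(2007)]{manelli2007}
Manelli, A.~M. and D.~R. Vincent (2007).
Multidimensional mechanism design: Revenue maximization and the multiple-good monopoly.
\emph{Journal of Economic Theory} 137, 153--185.

\bibitem[Myerson(1981)]{myerson1981}
Myerson, R.~B. (1981).
Optimal auction design.
\emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Pycia(2006)]{pycia2006}
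Pycia, M. (2006).
Stochastic vs deterministic mechanisms in multidimensional screening. Working paper.

\bibitem[Riley and Zeckhauser(1983)]{riley1983}
Riley, J. and R.~Zeckhauser (1983).
Optimal selling strategies: When to haggle, when to hold firm.
\emph{Quarterly Journal of Economics} 98, 267--289.

\bibitem[Rochet(1987)]{rochet1987}
Rochet, J.-C. (1987).
A necessary and sufficient condition for rationalizability in a quasi-linear context.
\emph{Journal of Mathematical Economics} 16, 191--200.

\bibitem[Thanassoulis(2004)]{thanassoulis2004}
Thanassoulis, J. (2004).
Haggling over substitutes.
\emph{Journal of Economic Theory} 117, 217--245.

\end{thebibliography}

\end{document}
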